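\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Sharp acylindrical accessibility]{Sharp acylindrical accessibility for groups acting on $\mathbb R$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E08, 20F65}

\begin{abstract}
We find the optimal constants in acylindrical accessibility for finitely generated groups acting on $\mathbb R$-trees. Suppose that a $k$-generated group acts minimally and $(D,C)$-acylindrically on an $\mathbb R$-tree and does not split over a subgroup of order at most $C$. Then the tree is covered by the translates of a finite subtree of measure at most $\bigl(2^{\lfloor\log_2C\rfloor+1}(k-1)-\frac12\bigr)D+\varepsilon$. For $C=1$, every generating $k$-tuple is moreover Nielsen-equivalent to one that moves some point by at most $\frac32(k-1)D+\varepsilon$. Both bounds are sharp for all values of the parameters. This strengthens theorems of I.~Kapovich and R.~Weidmann and of M.~Hill.
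\end{abstract}

\maketitle

\section{Introduction}

Let $D\ge0$ be a real number and $C\ge1$ an integer. An isometric action of a group $G$ on an $\mathbb R$-tree $X$ is \emph{$(D,C)$-acylindrical} if no subgroup with more than $C$ elements fixes pointwise a segment longer than $D$. When $C=1$ one speaks of a \emph{$D$-acylindrical} action. For instance, an amalgam over a group of order $C$ acts $(0,C)$-acylindrically on its Bass--Serre tree. We call a subgroup \emph{small} if its order is at most $C$ and \emph{large} otherwise, and we put
\[
W=2^{\lfloor\log_2C\rfloor}.
\]

Sela~\cite{Se} showed that the minimal $D$-acylindrical splittings of a finitely generated freely indecomposable group have boundedly many edges. Delzant~\cite{De} treated $(D,C)$-acylindrical splittings of finitely presented groups. For $k$-generated groups Weidmann~\cite{W1} obtained the explicit bound $2D(k-1)$ in Sela's theorem. He later combined this with Linnell's accessibility~\cite{Li} and obtained the bound $(2D+1)C(k-1)$ for weakly reduced $(D,C)$-acylindrical splittings~\cite{W2}. The strongest simplicial results known to us are due to Hill~\cite{Hi}. When all edge groups are large, his work gives the bound $2W(k-1)D$. For $C=1$ he lowered it to $\lfloor(2k-\frac52)D\rfloor$, and to $(2k-3)D$ for torsion-free groups, and showed that these two values are attained.

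For $\mathbb R$-trees the basic result is that of Kapovich and Weidmann~\cite{KW}. It concerns a non-cyclic freely indecomposable $k$-generated group with a nontrivial minimal $D$-acylindrical action, and it bounds two quantities by $2D(k-1)+\varepsilon$. One is the measure of a finite subtree whose translates cover $X$. The other is the displacement of a point under a suitable tuple in any given Nielsen class. In this paper we find the optimal bound for each quantity; the two bounds turn out to grow at different rates in $k$. We also find the optimal bound on the measure for every $C$.

\begin{defn}
Let $G$ act on an $\mathbb R$-tree $X$.
\begin{enumerate}
\item For a generating tuple $S$ of $G$, an \emph{$S$-generating tree} is a finite subtree $T\subseteq X$ with $sT\cap T\ne\emptyset$ for all $s\in S$. Its \emph{measure} $\mu(T)$ is its total length.
\item Two $k$-tuples in $G$ are \emph{Nielsen-equivalent} if the corresponding homomorphisms $F_k\to G$ differ by an automorphism of $F_k$.
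\item A \emph{small edge} of $X$ is a nondegenerate open segment $J$, containing no branch point, such that the elements $g$ with $gJ\cap J\neq\emptyset$ form a small subgroup fixing $J$ pointwise.
\end{enumerate}
\end{defn}

If a minimal tree $X$ has a small edge $J$, then collapsing the components of $X-GJ$ gives a nontrivial splitting of $G$ over a small subgroup. Hence there are no small edges when $G$ has no such splitting. For $C=1$ this covers all non-cyclic freely indecomposable groups.

\begin{thm}\label{A}
Let $G$ be generated by $k\ge2$ elements and act on an $\mathbb R$-tree $X$. Suppose that the action is minimal and $(D,C)$-acylindrical, and that $X$ has no global fixed point and no small edge. Then for every $\varepsilon>0$ there are a finite generating tuple $S$ of $G$ and an $S$-generating tree $T$ with $GT=X$ and
\[
\mu(T)\le\Bigl(2W(k-1)-\frac12\Bigr)D+\varepsilon .
\]
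\end{thm}

For $C\ge2$ we make no claim about the Nielsen class of $S$. For $C=1$ it can be prescribed.

\begin{thm}\label{B}
In the situation of Theorem~\ref{A} let $C=1$ and $\varepsilon>0$. Every generating $k$-tuple $Y$ of $G$ is Nielsen-equivalent to a tuple $S$ that has an $S$-generating tree $T$ with $GT=X$ such that:
\begin{enumerate}
\item $\mu(T)\le(2k-\frac52)D+\varepsilon$, and $\mu(T)\le(2k-3)D+\varepsilon$ if every elliptic element of $G$ has infinite or prime power order;
\item some $x\in T$ satisfies
\[
\max_{s\in S}d(x,sx)\le\frac32(k-1)D+\varepsilon .
\]
\end{enumerate}
\end{thm}

None of these bounds can be lowered, even for groups that do not split over small subgroups.

\begin{thm}\label{C}
Let $k\ge2$, $C\ge1$ and $D>0$. In each of the following cases there is a $k$-generated group $G$ that does not split over a small subgroup, with a minimal $(D,C)$-acylindrical action on a metric simplicial tree $X$ as described.
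\begin{enumerate}
\item $C$ is arbitrary and $X/G$ has total length $(2W(k-1)-\frac12)D$.
\item $C=1$, $G$ is torsion-free and $X/G$ has total length $(2k-3)D$.
\item $C=1$ and $X/G$ is a circle of length $\frac32(k-1)D$. For $k\ge3$ the group is torsion-free.
\end{enumerate}
\end{thm}

A subtree whose translates cover $X$ maps onto $X/G$, so (1) and (2) show that the bounds on the measure are optimal. In (3), every generating set has an element with nonzero image in $\pi_1(X/G)$, and this element moves every point by at least $\frac32(k-1)D$. The hypothesis on small edges cannot be dropped, as free actions of free groups show. Nor can $\varepsilon$ be dropped when $D=0$, as an action of $\mathbb Z^2$ on $\mathbb R$ with dense orbits shows.

Theorem~\ref{B}(2) appears to be new even for simplicial trees, and so does the case $C\ge2$ of the following consequence.

\begin{cor}\label{D}
Let $D\ge1$ be an integer and $k\ge2$. A minimal $(D,C)$-acylindrical splitting of a $k$-generated group has at most $\lfloor(2W(k-1)-\frac12)D\rfloor$ edges with large edge group. This number is attained for all $k$, $C$ and $D$.
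\end{cor}

We follow the plan of~\cite{KW}, which is to enlarge and join subgroups with short generating trees until all of $G$ is reached. The weights that we give to finite subgroups come from~\cite{W2,Hi} and go back to Dunwoody's proof of Linnell's theorem. The idea of saving length at cyclic vertex groups, and the constants in Theorem~\ref{B}(1), are Hill's in the simplicial case. In place of the Nielsen theory for hyperbolic spaces~\cite{KW2} on which~\cite{KW} relies, we use a direct minimization argument that allows finite arc stabilizers. As in~\cite{KW}, no stability assumption is needed. The displacement bound comes from an estimate for the radius of a metric graph, and the examples come from small cancellation over trees.

\section{The main technical tool}

In this section and the next, $G$ and $X$ are as in Theorem~\ref{A}. The group $G$ is infinite, since finite groups fix points. It is not cyclic, since otherwise $X$ would be a line with small edges.

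The \emph{weight} of a subgroup $K$ is $w(K)=2^{\lfloor\log_2(C/|K|)\rfloor}$ if $K$ is small, and $w(K)=0$ if $K$ is large. Thus $w(1)=W$, and
\begin{equation}\label{weight}
w(K')\le\tfrac12w(K)\quad\text{and}\quad w(K')\le w(K)-1\qquad\text{if $K$ is small and }K\subsetneq K'.
\end{equation}

\begin{defn}[Envelope]
An \emph{envelope} of a small subgroup is a one-point set that it fixes. An \emph{envelope} of a large subgroup $U$ is a nonempty closed $U$-invariant subtree such that every point outside it has small stabilizer in $U$.
\end{defn}

\begin{defn}[Frame]
A \emph{frame} is a connected graph $\Gamma$ on which $G$ acts without inversions, with finite quotient and small edge stabilizers, together with an envelope $X_v$ of $G_v$ for every vertex $v$, such that $X_{gv}=gX_v$. An edge $e$ from $u$ to $v$ has \emph{length} $\ell(e)=d(X_u,X_v)$. Summing over orbits of unoriented edges and of vertices, we put
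\[
p(\Gamma)=\sum_ew(G_e)-\sum_vw(G_v),\qquad \|\Gamma\|=\sum_ew(G_e)\ell(e).
\]
\end{defn}

If $\ell(e)>0$, let $I_e$ be the shortest segment from $X_u$ to $X_v$. It is fixed pointwise by $G_e$. We call a vertex small or large according to its stabilizer. An edge $e$ is \emph{redundant} if its endpoints lie in different orbits and one of them has stabilizer $G_e$. Otherwise $e$ is \emph{essential}. We use two moves.

\smallskip\noindent\textbf{Absorption.} Let $e$ be a redundant edge from $u$ to $v$ with $G_v=G_e$. The orbit of $e$ is a disjoint union of stars centered at the translates of $u$. Collapse each star to its center and keep the envelope of the center. Since $X_v$ is a point, any other edge gains at most $\ell(e)$ in length for each of its ends in $Gv$.

\smallskip\noindent\textbf{Fold.} Let $e\neq e'$ be oriented edges with origin $v$ and of length at least $3\eta>0$. Suppose that $I_e$ and $I_{e'}$ have a common initial segment of length $\eta$, ending at $y$. Let $K$ be the stabilizer of $y$ in $G_v$. It contains $G_e$ and $G_{e'}$, and it is small because $y\notin X_v$. Add a vertex $u$ with stabilizer $K$ and envelope $\{y\}$, and an edge from $v$ to $u$ with stabilizer $K$, together with their translates. Move the origin of each $ge$ to $gu$. If $e'$ is not in the orbit of the oriented edge $e$, move the origin of each $ge'$ to $gu$ as well. The result is connected, since collapsing the new edges returns $\Gamma$.

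If $e'\notin Ge$, the fold changes $\|\Gamma\|$ by $\eta\,(w(K)-w(G_e)-w(G_{e'}))$. If $e'=ge$, then $g\in K-G_e$, and the change is $\eta\,(w(K)-w(G_e))$. In both cases $\|\Gamma\|$ drops by at least $\eta$.

\smallskip
Neither move changes $p(\Gamma)$, or the large vertices with their stabilizers and envelopes.

\begin{thm}\label{tool}
Let $\delta>0$. Every frame can be turned, by finitely many folds and absorptions, into a frame that has no edges or has an essential edge of length less than $\delta$.
\end{thm}

\begin{proof}
Let $\mathcal C$ be the set of frames obtainable from the given one. Let $p$ be the common value of $p(\Gamma)$ on $\mathcal C$, and let $m$ be the infimum of $\|\Gamma\|$ on $\mathcal C$. Suppose that every member of $\mathcal C$ has edges, and that all its essential edges have length at least $\delta$. We will find a small edge in $X$.

\smallskip\noindent\textbf{Step 1: bounding the number of edges.}
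Suppose that $\Gamma/G$ has at least two edges. Call a vertex $v$ superfluous if it has valence at most $2$ in $\Gamma/G$ and all edges at $v$ have stabilizer $G_v$. Such a vertex can be absorbed without increasing $\|\Gamma\|$. Suppose that there is no such vertex, and write $p$ as the sum, over the vertices $v$ of $\Gamma/G$, of
\[
\tfrac12\sum_{e}w(G_e)-w(G_v),
\]
where $e$ runs over the oriented edges of $\Gamma/G$ with origin $v$. By~\eqref{weight} this term is nonnegative at vertices of valence $1$ and at least $\frac12$ at vertices of valence $2$. At a vertex of valence $n\ge3$ it is at least $\frac n2-1\ge\frac n6$. Every edge has an endpoint of valence at least $2$, so $\Gamma/G$ has at most $6p$ edges.

It follows that there is a sequence $\Gamma_n\in\mathcal C$ with $\|\Gamma_n\|\to m$ and with a constant number of edge orbits. Choose one for which this number is least.

\smallskip\noindent\textbf{Step 2: a frame without long folds.}
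For large $n$ the edge lengths of $\Gamma_n$ are bounded below by some $3\eta>0$. Otherwise, along a subsequence, some edge would have length tending to $0$. This edge would eventually be redundant, and absorbing it would give a minimizing sequence with fewer edge orbits.

Fix $\Gamma=\Gamma_n$ with all edges of length at least $3\eta$ and with $\|\Gamma\|<m+\eta$. No fold of length $\eta$ is possible in $\Gamma$. Hence, for distinct oriented edges $e,e'$ with the same origin, the common initial segment of $I_e$ and $I_{e'}$, if there is one, is shorter than $\eta$.

\smallskip\noindent\textbf{Step 3: the small edge.}
Let $J_e$ be the open segment obtained from $I_e$ by removing a closed segment of length $\eta$ at each end. Let $e_1,\dots,e_n$ be a reduced edge path from $u$ to $v$, and let $x\in X_u$ and $y\in X_v$. Join $x$ to $y$ by running through $I_{e_1},\dots,I_{e_n}$, connecting them by segments in the envelopes. This path can backtrack only where a connecting segment is degenerate, and then by less than $\eta$. Therefore $[x,y]$ traverses $J_{e_1},\dots,J_{e_n}$ in this order and in the forward direction. In particular $\Gamma$ is a tree.

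The union of all $X_v$ and all $I_e$ is an invariant subtree, so it equals $X$. Fix an edge $e$. Let $X^-$ and $X^+$ be the subtrees of those points whose projections to $I_e$ lie in its initial and terminal segment of length $\eta$ respectively. By the previous paragraph, the envelopes of the vertices on one side of $e$ lie in $X^-$, and those on the other side lie in $X^+$. Hence $I_{e'}$ lies in $X^-$ or in $X^+$ for every other edge $e'$.

So $X=X^-\cup J_e\cup X^+$, and $J_e$ contains no branch point. Moreover $gJ_e\cap J_e\ne\emptyset$ forces $g\in G_e$. Thus $J_e$ is a small edge, a contradiction.
\end{proof}

We will start from a Cayley graph of $G$, and alternately apply Theorem~\ref{tool} and collapse the short essential edge that it provides. Each unit by which $p$ drops will add about $2D$ to the measure of the generating tree, and the first vertex group to appear will give a saving.

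\section{Groups acting on real trees}

We record generating trees by means of graphs mapped to $X$.

\begin{defn}[Model]
A \emph{model} of a subgroup $U\le G$ is a connected graph $\Lambda$ with a free $U$-action and finite quotient, with invariant nonnegative edge lengths, and with an equivariant map $f:\Lambda\to X$. We require that $f$ map each edge linearly onto a segment no longer than the edge. We write $\vol\Lambda$ for the total length of $\Lambda/U$.
\end{defn}

A model determines an epimorphism $\pi_1(\Lambda/U)\to U$, and $f(\Lambda)$ is a $U$-invariant subtree. For a point $x$ of a finite metric graph, $\ecc(x)$ denotes the maximal distance from $x$ to a point of the graph.

\begin{lem}\label{cut}
Let $\Lambda$ be a model of $G$ and let $\bar x\in\Lambda/G$. Then the image $S$ of some basis of $\pi_1(\Lambda/G)$ has an $S$-generating tree $T$ with $GT=X$ and $\mu(T)\le\vol\Lambda$. Moreover, some $x\in T$ satisfies $d(x,sx)\le2\ecc(\bar x)$ for all $s\in S$.
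\end{lem}

\begin{proof}
Make $\bar x$ a vertex, and choose a maximal tree of $\Lambda/G$ consisting of shortest paths from $\bar x$. Lift this tree to $\Lambda$, together with each remaining edge attached at one end. Let $T$ be the image of this lift under $f$, and let $x$ be the image of the lift of $\bar x$. We have $GT=f(\Lambda)=X$ by minimality.

The remaining edges define a basis of $\pi_1(\Lambda/G,\bar x)$, and $T$ is a generating tree for its image. The loop defined by such an edge has length twice the largest distance from $\bar x$ to a point of that edge.
\end{proof}

The next lemma is the source of the savings.

\begin{lem}\label{cyclic}
Let $a$ be an elliptic element generating a large subgroup. Let $E(a)$ be the union of the sets $\Fix(H)$ over the large subgroups $H\le\langle a\rangle$, and let $y,z\in E(a)$.
\begin{enumerate}
\item The closure of $E(a)$ is an envelope of $\langle a\rangle$, and $d(y,\Fix(a))\le D/2$.
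\item Some $x\in\Fix(a)$ satisfies $d(y,x)+d(x,z)\le\frac32D$. If $a$ has infinite or prime power order, then $\frac32D$ can be replaced by $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\Fix(H)$ is an $a$-invariant subtree of diameter at most $D$ containing $\Fix(a)$. The projection $y'$ of $y$ to $\Fix(a)$ is the midpoint of $[y,ay]$. This gives (1).

For (2) let $x=z'$ be the projection of $z$. Then $d(y,x)\le D$ and $d(x,z)\le D/2$. If $a$ has infinite or prime power order, then two large subgroups of $\langle a\rangle$ have large intersection, so $d(y,z)\le D$. In that case take $x\in[y,z]\cap\Fix(a)$ if this set is nonempty, and $x=y'=z'$ otherwise.
\end{proof}

Fix $\delta>0$. From now on each large vertex $v$ of a frame carries a model $\Lambda_v$ of $G_v$, chosen equivariantly, and is of one of two kinds.
\begin{itemize}
\item At an \emph{ordinary} vertex, $X_v$ is the closed $D$-neighborhood of $f(\Lambda_v)$. This is an envelope: the $G_v$-stabilizer of a point outside it fixes the segment from that point to the closure of $f(\Lambda_v)$, which is longer than $D$.
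\item At a \emph{cyclic} vertex, $G_v=\langle a\rangle$ where $a$ has translation length less than $\delta$, and $\Lambda_v$ is the Cayley graph of $(\langle a\rangle,a)$. If $a$ is hyperbolic, $\Lambda_v$ maps isometrically onto the axis, and $X_v$ is the axis. If $a$ is elliptic, $X_v$ is the closure of $E(a)$, and $\Lambda_v$ has volume zero and maps to a point of $\Fix(a)$. We may choose this point at the moment when $\Lambda_v$ is used.
\end{itemize}
When a small vertex $v$ needs a model, we use a Cayley graph of $G_v$ of volume zero mapped to $X_v$. Put $r(v)=0$, $D/2$ or $D$ according as $v$ is small, cyclic or ordinary. Let $\vol\Gamma$ be the sum of $\vol\Lambda_v$ over the orbits of large vertices. Folds and absorptions do not change it.

\medskip\noindent\emph{Proof of Theorem~\ref{A}.}
We first describe how to \emph{merge} along an essential edge $e$ from $u$ to $v$ with $\ell(e)<\delta$. Collapse the orbit of $e$, and let $V$ be the stabilizer of the image of $e$. If $V$ is small, choose a fixed point of $V$ as its envelope. If $V$ is large, give it a model as follows.

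\smallskip\noindent\textbf{Case 1.} Suppose that $u$ and $v$ lie in different orbits, so that $V=\langle G_u,G_v\rangle$. By the definitions and Lemma~\ref{cyclic}(1), there are points of $\Lambda_u$ and $\Lambda_v$ whose images are at distance less than $r(u)+r(v)+\delta$. In the disjoint union of $V\times_{G_u}\Lambda_u$ and $V\times_{G_v}\Lambda_v$, join these points by an edge of that distance, and add its $V$-translates. We call the new edge a \emph{connector}. The result is a model of $V$, and we declare the new vertex ordinary.

The change in $p$ is
\[
\Delta p=-w(G_e)+w(G_u)+w(G_v)-w(V).
\]
As $e$ is essential, $G_e$ is a proper subgroup of both $G_u$ and $G_v$. By~\eqref{weight} we have $\Delta p\le-w(V)$, and $\Delta p\le-1$ if $u$ or $v$ is large.

\smallskip\noindent\textbf{Case 2.} Suppose that $v=tu$ and $G_u\ne1$, so that $V=\langle G_u,t\rangle$. Add to $V\times_{G_u}\Lambda_u$ the orbit of a connector from $\Lambda_u$ to $t\Lambda_u$, and declare the new vertex ordinary. If $u$ is small or ordinary, the connector can be taken shorter than $2r(u)+\delta$. If $u$ is cyclic, it can be taken shorter than $\frac32D+\delta$, and shorter than $D+\delta$ if $G_u$ has infinite or prime power order. This is clear when the generator $a$ is hyperbolic. When $a$ is elliptic, choose $y,z\in E(a)$ with $d(y,tz)<\delta$, and map $\Lambda_u$ to the point $x$ of Lemma~\ref{cyclic}(2).

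Here $\Delta p=-w(G_e)+w(G_u)-w(V)\le-w(V)$, and $\Delta p\le-1$ if $u$ is large.

\smallskip\noindent\textbf{Case 3.} Suppose that $v=tu$ and $G_u=1$. Then $V=\langle t\rangle$, and $t$ moves the point $X_u$ by less than $\delta$. We declare the new vertex cyclic. Here $\Delta p=-w(V)$.

\smallskip
Thus in every merge either $\Delta p\le-1$, or else $\Delta p\le0$, both $u$ and $v$ are small and $V$ is large. In either case
\begin{equation}\label{cost}
\Delta\vol\Gamma\le2D\,|\Delta p|+\delta .
\end{equation}

Let $n(\Gamma)$ be the number of orbits of large vertices. Each merge lowers $2p-n$ by at least $1$. Root a maximal tree of $\Gamma/G$, and pair every other vertex with its edge towards the root. This shows that $p\ge n-1-W$, and hence that $2p-n\ge-2W-2$.

Now start with the Cayley graph of $G$ for a generating $k$-tuple, with the points of one orbit as envelopes. It has $p=W(k-1)$, $n=0$ and volume zero. Alternately apply Theorem~\ref{tool} and merge. After at most $2Wk+2$ merges we reach a frame without edges. It has a single vertex, with stabilizer $G$ and some model $\Lambda$, and it has $p=0$. Summing~\eqref{cost} gives
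\[
\vol\Lambda\le2W(k-1)D+(2Wk+2)\delta .
\]

It remains to save $D/2$. Before the first merge all stabilizers are trivial, so that merge falls under Case 3. If $\langle t\rangle$ is small, then $\Delta p\le-1$ while the volume does not grow, and we save $2D$. If $\langle t\rangle$ is large, we obtain a cyclic vertex. Since $G$ is not cyclic, this vertex takes part in a later merge. That merge has $\Delta p\le-1$ and a connector shorter than $\frac32D+\delta$, so we save $D/2$. Choosing $\delta$ small and applying Lemma~\ref{cut} completes the proof. \hfill$\Box$

\medskip
For the displacement bound we need an estimate for metric graphs. We write $|\Theta|$ for the total length of $\Theta$.

\begin{lem}\label{radius}
Let $\Theta$ be a connected metric graph built from finitely many points by attaching, one after another, arcs of length at least $1$ along their endpoints. Call an arc an \emph{ear} if both its ends are attached to the same component. Suppose that an ear has length $\frac32$ if that component is a single point, and length $2$ otherwise. If there are $b$ ears, then some $x\in\Theta$ satisfies
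\[
2\ecc(x)\le|\Theta|-\tfrac12(b-1).
\]
\end{lem}

\begin{proof}
We may attach the ears of length $\frac32$ first. Collapse each of them to a \emph{marked} point. A geodesic between two marked points runs through the whole of the most recently attached arc that it uses, so marked points are at distance at least $1$ from each other.

Next collapse the circle closed by the first remaining ear. This does not affect the later ears. Repeat until a tree is left. In all the graphs that occur, every embedded circle contains a whole ear. Hence the circles collapsed in this second phase have length at least $2$, and every locally injective path of length $\frac12$ is a geodesic.

We now restore the circles. Suppose that $\Theta'$ arises from $\Theta''$ by collapsing a circle $Z$ of length $\ell$ to a point $z$. Let $x\in\Theta'$ and $s=d(x,z)$. Lift a geodesic from $x$ to $z$ and continue it along $Z$. This gives a locally injective unit speed path $x_t$ in $\Theta''$, for $0\le t\le\ell/2$. We claim that
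\begin{equation}\label{blow}
\ecc(x_t)\le\ecc(x)+\max\{t,\ \ell/2-\min(t,s)\}.
\end{equation}
Let $y\in\Theta''$ have image $y'$. If a geodesic from $x$ to $y'$ avoids $z$, it lifts, and $d(x_t,y)\le t+\ecc(x)$. Otherwise $d(z,y')\le\ecc(x)-s$, and so $d(x_t,y)\le\max(s-t,0)+\ell/2+\ecc(x)-s$. This proves~\eqref{blow}.

Call a point of one of our graphs \emph{good} if it satisfies the inequality of the lemma, with $b$ the Betti number of that graph. The center $x$ of the tree has $2\ecc(x)$ at most the length of the tree, which settles the case $b=0$. When the first circle is restored, \eqref{blow} shows that all the points $x_t$ are good, so there is a geodesic of length $\frac12$ consisting of good points. At later stages, \eqref{blow} shows:
\begin{quote}
if $x$ is good and $s\ge\frac14$, then $x_t$ is good for $\frac14\le t\le\frac\ell2-\frac14$.
\end{quote}

One end of a good geodesic of length $\frac12$ always has $s\ge\frac14$. So if $\ell\ge2$, we obtain a new good geodesic of length $\frac12$. In this way we undo the whole second phase.

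We now have a good geodesic of length $\frac12$, and only marked points remain to be restored. One end $x$ of the geodesic is at distance at least $\frac14$ from all of them. Restore the marked point $z$ nearest to $x$, and replace $x$ by the good point $x_{1/4}$. The image of this point in $\Theta'$ is at least as close to $z$ as to any other marked point. Hence $x_{1/4}$ is at distance at least $\frac12$ from the other marked points, and we can repeat the step until none is left.
\end{proof}

\medskip\noindent\emph{Proof of Theorem~\ref{B}.}
Suppose that $Y$ is Nielsen-equivalent to a tuple with a trivial entry. Then $k\ge3$ because $G$ is not cyclic, and we can delete that entry and use induction on $k$. So assume that this is not the case, and run the above process on the Cayley graph of $(G,Y)$.

\smallskip\noindent\textbf{The Nielsen class.}
Small subgroups are now trivial. Given a frame $\Gamma$, replace each large vertex $v$ by $\Lambda_v$, and attach the edges at $v$ equivariantly to arbitrary points of $\Lambda_v$. This gives a connected free $G$-graph $\widehat\Gamma$. The bases of $\pi_1(\widehat\Gamma/G)$ map onto a Nielsen class of generating tuples of $G$. The class does not depend on the attaching points, since sliding the end of an edge is a homotopy equivalence.

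An absorption collapses a non-loop edge of $\widehat\Gamma/G$. In a fold we have $e'\notin Ge$ because $K=1$. So we may attach $e$ and $e'$ at the same point, and the fold is then the inverse of such a collapse. A merge leaves $\widehat\Gamma$ unchanged if $e$ is attached at the ends of the connector. Thus the class is always that of $Y$.

In particular $t\ne1$ in Case 3. Also the final graph $\Lambda/G$ has Betti number $k$, and the tuple $S$ of Lemma~\ref{cut} is Nielsen-equivalent to $Y$.

\smallskip\noindent\textbf{The measure.}
An edge from a trivial vertex to a vertex in another orbit is redundant. So in Cases 1 and 2 both endpoints are large. Hence $\Lambda/G$ is built from $n\ge1$ circles of length less than $\delta$, one for each cyclic vertex created, by attaching $k-1$ connectors.

Take $D'=D+\delta$ as the unit of length. Each connector has length at most $2$, less $\frac12$ for each circle to which it is the first connector to be attached. The connectors therefore have total length at most
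\[
2(k-1)-\frac n2\le2k-\frac52 .
\]
If $n\ge2$, this is at most $2k-3$. If $n=1$, the first connector arises from Case 2 at the cyclic vertex. Under the assumption on orders in (1) it has length at most $1$, and we obtain $2k-3$ again.

\smallskip\noindent\textbf{The displacement.}
Collapse the $n$ circles to points, and lengthen each connector to exactly $2$ less $\frac12$ for each circle to which it is the first to be attached. The resulting graph $\Theta$ satisfies the hypotheses of Lemma~\ref{radius}, with $b=k-n$ and $|\Theta|=2(k-1)-\frac n2$. So some point of $\Theta$ has
\[
2\ecc\le2(k-1)-\frac n2-\frac{k-n-1}2=\frac32(k-1).
\]
A corresponding point $\bar x\in\Lambda/G$ satisfies $2\ecc(\bar x)\le\frac32(k-1)D'+2k\delta$. For small $\delta$, Lemma~\ref{cut} applied at $\bar x$ gives both (1) and (2). \hfill$\Box$

\begin{rem}
The proof of Theorem~\ref{A} also applies to the families considered by Hill~\cite{Hi}. Let $\mathcal P$ be a family of subgroups, closed under conjugation and under taking subgroups, in which chains have at most $M$ members. Call its members small. They are finitely generated torsion groups, so they fix points. For $K\in\mathcal P$ put $w(K)=2^m$, where $m+1$ is the largest number of members of a chain in $\mathcal P$ starting at $K$. Then~\eqref{weight} holds, and the theorem follows with $W=2^{M-1}$.
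\end{rem}

\section{Sharpness of the bounds}

The vertex groups of our examples will be small cancellation quotients of groups acting on trees; compare~\cite{Ma}. We use two standard facts.
\begin{enumerate}
\item[(F1)] There is $\lambda>0$ with the following property. Let $\mathcal R$ be a conjugation invariant set of hyperbolic elements of a group acting on a simplicial tree. Suppose that elements of $\mathcal R$ with the same axis are equal or inverse, and that distinct axes overlap in less than $\lambda$ times the least translation length. Then $\langle\mathcal R\rangle$ acts freely. See~\cite[Chapters 5 and 6]{DGO}, and~\cite[\S V.9]{LS} for the classical form.
\item[(F2)] A simply connected $C'(1/6)$ complex in which distinct $2$-cells have distinct boundaries is contractible. A nontrivial reduced disc diagram in it is a single cell, is a ladder, or has at least three spurs or shells~\cite[Theorem 9.4]{MW}. Here a shell is a $2$-cell whose boundary consists of an arc in the boundary of the diagram and at most three pieces.
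\end{enumerate}

\begin{lem}\label{sc}
Let a finitely generated group $P$ act without inversions on a simplicial tree $\mathcal T$, with finite edge stabilizers and kernel $R$. Suppose that some vertex stabilizer contains $\mathbb Z^2$. Let $P_0$ be a torsion-free normal subgroup of finite index, and let $U\le P$ satisfy $UP_0=P$. Suppose that $U$ has two hyperbolic elements with disjoint axes, and that the pointwise stabilizer in $P$ of its minimal subtree $\mathcal T_U$ is $R$.

Then $P$ has a normal subgroup $N\le P_0$, acting freely on $\mathcal T$, such that $Q=P/N$ has the following properties.
\begin{enumerate}
\item $U$ maps onto $Q$.
\item $P_0/N$ is torsion-free, and $Q$ fixes a point whenever it acts on a simplicial tree with finite edge stabilizers.
\item A subgroup of $Q$ that fixes two distinct vertices of $\mathcal T/N$ is the isomorphic image of a subgroup of $P$ that fixes two distinct vertices of $\mathcal T$ above them.
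\end{enumerate}
\end{lem}

\begin{proof}
Choose a nondegenerate segment $\sigma\subseteq\mathcal T_U$ whose pointwise stabilizer has least order. This stabilizer fixes every extension of $\sigma$ in $\mathcal T_U$, and hence fixes a half-tree of $\mathcal T_U$. Every half-tree contains a $U$-translate of any given finite subtree, and some finite subtree has pointwise stabilizer $R$. So the stabilizer of $\sigma$ is $R$.

Choose hyperbolic elements $a,b\in U\cap P_0$ whose axes lie on opposite sides of $\sigma$. An element preserving both axes fixes $\sigma$, so it lies in $R$. By a \emph{line} we mean a $P$-translate of $\Ax(a)$ or $\Ax(b)$. Distinct lines have uniformly bounded overlap. Indeed $P_0$ acts freely on edges, so a long overlap forces the corresponding conjugates of $a$ and $b$ to commute.

\smallskip\noindent\textbf{The relators.}
Let $g_1,\dots,g_m$ generate $P_0$ and let $M$ be large. Put
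\[
r_i=g_i\,c_1^{n_{i1}}c_2^{n_{i2}}\cdots c_{M_i}^{n_{iM_i}},
\]
where $c_j=a$ for odd $j$ and $c_j=b$ for even $j$. Here $M_i\in\{M,M+1\}$ is chosen so that $g_i\Ax(a)\ne\Ax(c_{M_i})$. For a large number $\nu$, choose the exponents so that the translation lengths of all the $c_j^{n_{ij}}$ lie in $[\nu,2\nu]$ and differ pairwise by at least $\sqrt\nu$.

The successive factors of $r_i^{\infty}$ translate along a sequence of lines in which consecutive lines are distinct. Hence $r_i$ is hyperbolic, and its axis meets these lines in segments, which we call \emph{runs}. Up to errors independent of $\nu$, the runs have the chosen lengths and tile the axis. So the length of a run determines its index $(i,j)$.

Suppose that $\Ax(r_i)$ and $g\Ax(r_{i'})$ share a segment of length $20\nu$. It contains three consecutive runs of $\Ax(r_i)$ at distance at least $3\nu$ from its ends. Each of them overlaps a run of the other axis in length at least $\nu/3$. The two runs then lie on the same line, so they coincide and have the same index. Thus $i=i'$. Two of the three runs have indices $(i,j)$ and $(i,j+1)$, and they lie on lines $h\Ax(a)$ and $h\Ax(b)$ for some $h$. For some integer $s$ the element $gr_i^s$ preserves both of these lines, so $g\in\langle r_i\rangle R$.

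Therefore $\Ax(r_i)$ has stabilizer $\langle r_i\rangle R$, and distinct axes of conjugates of the $r_i$ overlap in less than $20\nu$. The stabilizer centralizes $r_i$, because $R\cap P_0=1$ and both subgroups are normal. The translation lengths of the $r_i$ exceed $M\nu/2$. For large $M$, fact (F1) shows that the normal closure $N$ of the $r_i$ acts freely.

Attach a $2$-cell to $\mathcal T/N$ for each $N$-orbit of these axes. For large $M$ this gives a simply connected $C'(1/6)$ complex $\mathcal Y$. The group $Q$ acts on it, and the stabilizer of every $2$-cell is $R$.

\smallskip\noindent\textbf{Properties (1) and (2).}
The relators show that $Q_0=P_0/N$ is generated by $a$ and $b$, which gives (1). The group $Q_0$ acts on the contractible $2$-complex $\mathcal Y$ with torsion-free cell stabilizers, so it is torsion-free. It is $2$-generated and contains $\mathbb Z^2$, so by Grushko's theorem it is freely indecomposable and not cyclic. Hence $Q_0$ fixes a point in any tree with finite edge stabilizers, and so does its finite extension $Q$.

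\smallskip\noindent\textbf{Property (3).}
Let $q\in Q$ fix the ends of a geodesic $\gamma$ in $\mathcal T/N$, and suppose that $q\gamma\ne\gamma$. Let $z$ be the vertex where $\gamma$ and $q\gamma$ first diverge, and let $z'$ be the vertex where they next meet. Note that $qz=z$. Fill the bigon between $z$ and $z'$ with a reduced diagram.

The diagram has no spurs. The outer arc of a shell is longer than half its perimeter, so it contains $z$ or $z'$ in its interior. By (F2) the diagram is a single cell or a ladder. So its cell $\Pi$ at $z$ has at most one piece in the interior of the diagram. It follows that $\partial\Pi$ runs from $z$ along each of the two geodesics for more than a third of its length. Then $\Pi$ and $q\Pi$ share a subpath of $q\gamma$ that is too long to be a piece. Hence $q\Pi=\Pi$ and $q\in R$, which contradicts $q\gamma\ne\gamma$.

Thus a subgroup fixing two vertices fixes a geodesic between them. Lifting this geodesic to $\mathcal T$ gives (3).
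\end{proof}

In all the graphs of groups below, every edge lies on an embedded circle, so the Bass--Serre tree is minimal. All edge groups are large, and each vertex group fixes a point in any $G$-tree with small edge stabilizers. These fixed points are unique and agree along edges. Hence $G$ does not split over a small subgroup.

\medskip\noindent\emph{Proof of Theorem~\ref{C} for $C=1$.}
Consider a free product $P=H_1*H_2*\dots*H_m$ of finitely generated groups, one of which contains $\mathbb Z^2$. Let $x\in H_1$ and $y\in H_2$ be nontrivial. Assume either that $P$ is torsion-free, or that $H_1=\mathbb Z/3$, $H_2=\mathbb Z/2$ and the other factors are torsion-free. In the first case take $P_0=P$, and in the second take the kernel of the map onto $H_1\times H_2$.

Lemma~\ref{sc} with $U=\langle x,y\rangle$ gives a non-cyclic freely indecomposable group generated by $x$ and $y$, which is torsion-free if $P$ is. The $H_i$ embed in it as a malnormal family. We call it an \emph{$(x,y)$-hull} of the $H_i$. When the incident edge groups at such a vertex are distinct factors, no nontrivial element fixes two edges at a vertex above it.

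The examples for (1) and (2) have the shape of those in~\cite{Hi}, with hulls as vertex groups.

\smallskip\noindent\textbf{Part (1).}
Let $Q$ be an $(x,y)$-hull of $\langle x\rangle=\mathbb Z/3$, $\langle y\rangle=\mathbb Z/2$ and $2k-3$ copies of $\mathbb Z^2$. Form a triangle with sides of length $D/2$, as follows. Two of its vertices, and the edge between them, carry the group $\langle a\rangle=\mathbb Z/6$. The third vertex carries $Q$, and the edges to it identify $a^2$ with $x$ and $a^3$ with $y$ respectively. Add $k-2$ further vertices, each carrying a hull of two copies of $\mathbb Z^2$. Join each of them to $Q$ by two edges of length $D$, along copies of $\mathbb Z^2$ not used before.

The fundamental group is generated by $a$ and $k-1$ stable letters. The fixed sets of $a^2$ and $a^3$ are stars of radius $D/2$. A nontrivial element not conjugate to a power of $a$ fixes at most one edge. So the action is $D$-acylindrical, and the total length is $\frac32D+2(k-2)D$.

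\smallskip\noindent\textbf{Part (2).}
Let $x$ and $y$ have infinite order. Replace the triangle by a loop of length $D$ at $Q$, whose stable letter conjugates $x$ to $y$. The group is torsion-free and is generated by $x$ and $k-1$ stable letters. The total length is $D+2(k-2)D$.

\smallskip\noindent\textbf{Part (3).}
For $k=2$ use the triangle above. Now let $n=k-1\ge2$. For $1\le i\le n$ let $F_i$ be free on $a_i,b_i$, and put $E_i=\langle a_i^2,b_i\rangle$ and $c_i=a_ib_i$. Form a circle with vertex groups
\[
F_1,\ Q_2,\ F_2,\ Q_3,\ F_3,\ \dots,\ Q_n,\ F_n,\ Q_1
\]
in this order, where
\begin{itemize}
\item $Q_2$ is an $(a_1^2,a_2^2)$-hull of $E_1$, $E_2$ and $\mathbb Z^2$;
\item $Q_i$ is a $(c_{i-1},a_i^2)$-hull of $\langle c_{i-1}\rangle$, $E_i$ and $\mathbb Z^2$, for $3\le i\le n$;
\item $Q_1$ is a $(c_n,c_1)$-hull of $\langle c_n\rangle$, $\langle c_1\rangle$ and $\mathbb Z^2$.
\end{itemize}
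The two edges at $F_i$ have groups $E_i$ and $\langle c_i\rangle$, and we give them lengths $D/2$ and $D$ respectively. The circle has length $\frac32nD$. Going around it, one sees that $G$ is generated by $a_1,\dots,a_n$ and one stable letter.

The subgroup $\langle c_i\rangle$ is malnormal in $F_i$ and meets every conjugate of $E_i$ trivially. So a nontrivial element that fixes two edges fixes only a star of edges of length $D/2$, and the action is $D$-acylindrical. Finally, in a $G$-tree with trivial edge stabilizers $E_i$ fixes a point, because it lies in some $Q_j$. This is the only fixed point of $a_i^2$, so $a_i$ fixes it too, and hence so does $F_i$. \hfill$\Box$

\medskip
For $C\ge2$ we first construct a graph of finite groups with many edges.

\begin{lem}\label{double}
Let $W=2^j$ with $j\ge1$. There is a graph of finite groups $\mathbb A$ with $k$-generated fundamental group and the following properties.
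\begin{enumerate}
\item The graph is a wedge of $k-1$ circles with $W$ edges each, and every edge group has order $W$.
\item The base vertex group is $A=\mathbb Z/6W$.
\item Every other vertex group $V$ maps onto the dihedral group of order $12$, and each of the two edge groups at $V$ is the preimage of a subgroup generated by a reflection.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $k-1$ loops at $A$ with trivial edge groups. At stage $i$ all edge groups have order $2^i$, and we maintain two conditions. First, at each end of an edge with group $K$, the vertex group contains a chosen chain of subgroups from $K$ up to order $2^j$, with successive indices $2$. Second, if $i<j$, then at one end at least the next member of the chain is $K\times\mathbb Z/2$. Both conditions hold for $i=0$.

Let $i<j$, and consider an edge with group $K$ whose two chains continue with $K_1$ and $K_2=K\times\mathbb Z/2$. Put $n=3\cdot2^{j-i}$ and
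\[
\Delta=\langle x,y\mid x^2,\ y^2,\ (xy)^n\rangle,\qquad\rho=xy .
\]
Define $\theta:\Delta\to\mathbb Z/2$ by $\theta(x)=1$ and $\theta(y)=0$, and let
\[
V=\{(g,d)\in K_1\times\Delta:\ g\in K\iff\theta(d)=0\}.
\]
Identify $K$ with $K\times1$, so that $V/K=\Delta$. The preimages of $\langle x\rangle$ and $\langle y\rangle$ are copies of $K_1$ and $K_2$, and they generate $V$. Replace the edge by two edges with groups $K_1$ and $K_2$, meeting at a new vertex with group $V$. Since $V$ is a quotient of $K_1*_KK_2$, the new fundamental group is a quotient of the old one.

At the old vertices keep the rest of the old chains. At $V$ use the preimages of $\langle x,\rho^{n/2^l}\rangle$ and of $\langle y,\rho^{n/2^l}\rangle$, for $0\le l<j-i$. If $i+1<j$, then $4$ divides $n$, so $(1,\rho^{n/2})$ is a central involution of $V$, and the second condition persists. The chains at $V$ end with the preimages of $\langle x,\rho^6\rangle$ and $\langle y,\rho^6\rangle$. So at stage $j$ the map $V\to\Delta/\langle\rho^6\rangle$ gives (3).
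\end{proof}

\medskip\noindent\emph{Proof of Theorem~\ref{C}(1) for $C\ge2$.}
Orient the circles of $\mathbb A$. At a vertex other than the base vertex, with group $V$, let $K$ and $K^+$ be the incoming and outgoing edge groups. Let $L\supset K$ be the preimage of the Klein four-group that contains the image of $K$. Then $|L|=2W$, and $L$ is self-normalizing in $V$. So
\begin{equation}\label{L}
|L\cap vLv^{-1}|\le W\qquad\text{for all }v\in V-L .
\end{equation}
A normal subgroup of $V$ contained in $K$ has trivial image in the dihedral group, so it lies in $K^+$. Let $A'\le A$ be the subgroup of order $3W$.

For finite groups $R\lhd B$ put $H(B,R)=\mathbb Z[B/R]^2\rtimes B$. This group contains $\mathbb Z^2$ and retracts onto $B$, and its largest finite normal subgroup is $R$.

Subdivide every edge of $\mathbb A$ at its midpoint. We assign new groups to the vertices and half-edges, working along the circles in turn. At each vertex we proceed as follows. We take an amalgam $U$ over a finite subgroup, and let $R$ be its largest finite normal subgroup. We form a tree of groups, with fundamental group $P$, by attaching \emph{new groups} $H(B,R)$ to the factors of $U$ along finite subgroups $B\supseteq R$. The vertex receives the quotient $Q$ given by Lemma~\ref{sc}, and the new groups go to the adjacent half-edges that have no group yet. The choices are these.
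\begin{enumerate}
\item[(a)] At the midpoint of the first edge of the first circle, $U=A'*_KL$. The new groups are $H(A',R)$ on the first half and $H(L,R)$ on the second.
\item[(b)] At the base vertex, $U=H(A',R')*_{A'}A$, with the group from (a). Each of the other $2k-3$ half-edges gets a new group $H(K,R)$, where $K\le A$ has order $W$.
\item[(c)] At a vertex $V$ whose incoming half-edge carries $H(L,R')$, we take $U=H(L,R')*_LV$. The new group is $H(K^+,R)$.
\item[(d)] At the midpoint of any other edge that ends at such a vertex $V$, the first half carries $H(K,R')$, and $U=H(K,R')*_KL$. The new group is $H(L,R)$.
\item[(e)] At the midpoint of the last edge of a circle, both halves already carry groups, and $U=P$ is their amalgam over the old edge group.
\end{enumerate}

We check that Lemma~\ref{sc} applies. In (a) and (d) we have $R\le K$. In (b) and (c) it follows that $R\le R'\le K$. In (c) the group $R$ is also normal in $V$, so $R\le K^+$. Thus $R\le B$ for every new group, and $R$ is the kernel of the action of $P$ on its tree. The pointwise stabilizer of $\mathcal T_U$ is a finite normal subgroup of $U$, so it equals $R$.

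Each $U$ is a nontrivial amalgam in which one index exceeds $2$, so it has hyperbolic elements with disjoint axes. It is an amalgam of finitely generated virtually abelian groups over a finite group, so it is virtually torsion-free. The retractions $H(B,R)\to B$ give a retraction $P\to U$ that is injective on finite subgroups. For $P_0$ we take the preimage of a torsion-free normal subgroup of finite index in $U$.

Let $G$ be the fundamental group of the resulting graph of groups. There is a natural homomorphism $\pi_1(\mathbb A)\to G$. By Lemma~\ref{sc}(1) and induction along the construction, its image contains every vertex group, so it is onto. Hence $G$ is $k$-generated.

Give length $D/2$ to the half-edge with group $H(A',R')$, and length $D$ to all the others. The total length is $(2W(k-1)-\frac12)D$.

It remains to check acylindricity. Let $X$ be the Bass--Serre tree. The edges of $X$ at a vertex with group $Q$ correspond to those vertices of $\mathcal T/N$ whose stabilizers are conjugates of the groups $H(\cdot,\cdot)$. By Lemma~\ref{sc}(3), a subgroup that fixes two of these edges is isomorphic to a subgroup of $P$ that fixes the segment between two such vertices of $\mathcal T$.

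In (a), (d) and (e), this segment contains an edge with stabilizer of order $W$. In (c), it contains such an edge or two adjacent edges of type $L$, and then~\eqref{L} applies. In (b), it contains an edge with stabilizer of order $W$ unless both of its ends are of type $H(A',R')$. So the fixed set of a large subgroup lies in a single edge or in a star of edges of length $D/2$. The action is therefore $(D,C)$-acylindrical. \hfill$\Box$

\medskip\noindent\emph{Proof of Corollary~\ref{D}.}
Collapse the edges with small stabilizer. This preserves minimality and $(D,C)$-acylindricity. If any edges remain, Theorem~\ref{A} gives the bound.

For $C=1$ the bound is attained by Hill's examples~\cite{Hi}. For $C\ge2$, take the last example and give its short half-edge length $\lfloor D/2\rfloor$, collapsing it if $D=1$. Then subdivide into edges of length $1$. \hfill$\Box$

\begin{thebibliography}{99}

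\bibitem{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

\bibitem{De} T.~Delzant, \emph{Sur l'accessibilit\'e acylindrique des groupes de pr\'esentation finie}, Ann. Inst. Fourier \textbf{49} (1999), 1215--1224.

\bibitem{Hi} M.~Hill, \emph{Accessibility of partially acylindrical actions}, arXiv:2102.09887.

\bibitem{KW} I.~Kapovich and R.~Weidmann, \emph{Acylindrical accessibility for groups acting on $\mathbb R$-trees}, Math. Z. \textbf{249} (2005), 773--782; arXiv:math/0210308.

\bibitem{KW2} I.~Kapovich and R.~Weidmann, \emph{Freely indecomposable groups acting on hyperbolic spaces}, Internat. J. Algebra Comput. \textbf{14} (2004), 115--171.

\bibitem{Li} P.~Linnell, \emph{On accessibility of groups}, J. Pure Appl. Algebra \textbf{30} (1983), 39--46.

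\bibitem{LS} R.~Lyndon and P.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{Ma} A.~Martin, \emph{Complexes of groups and geometric small cancellation over graphs of groups}, arXiv:1306.6847.

\bibitem{MW} J.~McCammond and D.~Wise, \emph{Fans and ladders in small cancellation theory}, Proc. London Math. Soc. \textbf{84} (2002), 599--644.

\bibitem{Se} Z.~Sela, \emph{Acylindrical accessibility for groups}, Invent. Math. \textbf{129} (1997), 527--565.

\bibitem{W1} R.~Weidmann, \emph{The Nielsen method for groups acting on trees}, Proc. London Math. Soc. \textbf{85} (2002), 93--118.

\bibitem{W2} R.~Weidmann, \emph{On accessibility of finitely generated groups}, Q. J. Math. \textbf{63} (2012), 211--225; arXiv:math/0702185.

\end{thebibliography}

\end{document}
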